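\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\St}{\textup{St}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Steinberg Equivalence and Donkin's Conjectures]{Steinberg Equivalence, $(p,r)$-Filtrations, and Tilting Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
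Call two modules for a simple algebraic group Steinberg equivalent if they become isomorphic after tensoring with the $r$-th Steinberg module. We prove, in every characteristic, that Donkin's Tilting Module Conjecture holds if and only if his Good $(p,r)$-Filtration Conjecture holds up to Steinberg equivalence. This weakens the hypothesis of an implication due to Sobaje to a condition that is also necessary. Both conditions hold exactly when every module is Steinberg equivalent to one that is semisimple over the $r$-th Frobenius kernel.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $G$ is a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$, with maximal torus $T$ and Coxeter number $h$. We fix $r\ge 1$, and write $G_r$ for the $r$-th Frobenius kernel and $\St_r$ for the $r$-th Steinberg module. All modules are rational and finite dimensional.

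To a dominant weight $\gamma\in X(T)_+$ are attached a simple module $L(\gamma)$, a Weyl module $\Delta(\gamma)$, an induced module $\nabla(\gamma)$ and an indecomposable tilting module $T(\gamma)$. Writing $\gamma=\gamma_0+p^r\gamma_1$, with $\gamma_0$ in the set $X_r(T)$ of $p^r$-restricted weights, put
$$\nabla^{(p,r)}(\gamma)=L(\gamma_0)\otimes\nabla(\gamma_1)^{(r)}.$$
A filtration with sections of this form is a \emph{good $(p,r)$-filtration}. For $\lambda\in X_r(T)$ put $\hat\lambda=2(p^r-1)\rho+w_0\lambda$. We label the following statements as Sobaje does in \cite{So}.

\begin{enumerate}[label=\textbf{(S\arabic*):},leftmargin=*,itemsep=3pt]
\item Each $T(\hat\lambda)$, $\lambda\in X_r(T)$, stays indecomposable on restriction to $G_r$.
\item A good filtration on $\St_r\otimes M$ forces a good $(p,r)$-filtration on $M$.
\item A good $(p,r)$-filtration on $M$ forces a good filtration on $\St_r\otimes M$.
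\item Each $\St_r\otimes L(\lambda)$, $\lambda\in X_r(T)$, is tilting.
\item Each $\nabla(\gamma)$, $\gamma\in X(T)_+$, has a good $(p,r)$-filtration.
\item Each $\St_r\otimes(T(\hat\lambda)/L(\lambda))$, $\lambda\in X_r(T)$, is tilting.
\item Each $\nabla(\hat\lambda)$, $\lambda\in X_r(T)$, has a good $(p,r)$-filtration.
\end{enumerate}

The first is Donkin's Tilting Module Conjecture \cite{D2}, the next two form his Good $(p,r)$-Filtration Conjecture, and \textbf{(S5)} is an affirmative answer to a question of Jantzen. Andersen \cite{A1} proved that \textbf{(S3)} and \textbf{(S4)} are equivalent, and Kildetoft and Nakano \cite{KN} derived them from \textbf{(S1)}. The main theorem of \cite{So} says that \textbf{(S1)} is equivalent to \textbf{(S6)}, and that it follows from \textbf{(S4)} and \textbf{(S7)}. In particular, the filtration conjecture implies the tilting conjecture.

Bendel, Nakano, Pillen and Sobaje refined this criterion in \cite[\S4]{BNPS2}. They established \textbf{(S1)} for $p\ge 2h-4$ \cite{BNPS4} and in several cases of small rank \cite{BNPS2,BNPS5}. They also found that \textbf{(S1)}, \textbf{(S2)} and \textbf{(S5)} can all fail for small primes \cite{BNPS1,BNPS3}. Much less is known in the direction from \textbf{(S1)} to \textbf{(S2)}. The recent survey \cite{BNPS5} lists $SL_2$ as the only group for which the filtration conjecture has been verified. Its special case \textbf{(S5)} was proved by Andersen for $p\ge h(h-2)$ \cite{A2}, and by Parshall and Scott for $p\ge 2h-2$ assuming Lusztig's character formula \cite{PS}.

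\subsection{}
We determine a form of the filtration conjecture that is equivalent to the tilting conjecture. The hypothesis of \textbf{(S2)} depends only on $\St_r\otimes M$, so it is natural to ask for a conclusion with the same property.

\begin{defn}
Two $G$-modules $M$ and $N$ are \emph{Steinberg equivalent}, written $M\sim N$, if $\St_r\otimes M\cong\St_r\otimes N$ as $G$-modules.
\end{defn}

Two more statements can now be added to the list.

\begin{enumerate}[label=\textbf{(S\arabic*):},leftmargin=*,itemsep=3pt,start=8]
\item Every $G$-module is Steinberg equivalent to a $G$-module that is semisimple over $G_r$.
\item Every $G$-module $M$ for which $\St_r\otimes M$ has a good filtration is Steinberg equivalent to a module with a good $(p,r)$-filtration.
\end{enumerate}

Our main theorem, proved in Section 5, holds for all $G$, $p$ and $r$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
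\item Statements \textup{\textbf{(S1)}}, \textup{\textbf{(S8)}} and \textup{\textbf{(S9)}} are equivalent.
\item When they hold, there is an isomorphism of $G$-modules, natural in $M$,
$$\St_r\otimes M\;\cong\;\St_r\otimes\bigoplus_{\lambda\in X_r(T)}L(\lambda)\otimes\Hom_{G_r}(T(\hat\lambda),M).$$
Up to isomorphism, the direct sum on the right is the only $G_r$-semisimple $G$-module that is Steinberg equivalent to $M$.
\end{enumerate}
\end{theorem}

Statement \textbf{(S6)} amounts to the splitting of one extension for each $\lambda$ after tensoring with $\St_r$. Part (b) upgrades it to a decomposition of $\St_r\otimes M$ for every $M$. Part (a) shows that in Sobaje's implication between the two conjectures one may drop \textbf{(S3)} and relax \textbf{(S2)} to \textbf{(S9)}, and that the implication then reverses.

\begin{cor}\label{equivalence}
Donkin's Tilting Module Conjecture is equivalent to the following assertion: for every $G$-module $M$, the module $\St_r\otimes M$ has a good filtration if and only if $M$ is Steinberg equivalent to a module with a good $(p,r)$-filtration.
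\end{cor}

\begin{cor}\label{range}
Suppose that $p\ge 2h-4$. Then the assertion in Corollary \ref{equivalence} is true. In particular, every $\nabla(\gamma)$ is Steinberg equivalent to a module with a good $(p,r)$-filtration.
\end{cor}

No assumption on the simple characters enters here. We do not settle whether \textbf{(S1)} implies \textbf{(S5)} or \textbf{(S7)} as they stand. Nor do we know whether it would suffice to test \textbf{(S9)} on induced modules.

Most of the work lies in deducing \textbf{(S1)} from \textbf{(S9)}. The argument of \cite{So} reads off the top section of a filtration from the simple head of a module. Steinberg equivalence forgets heads and submodules, as part (b) of the theorem shows. In Section 4 we recover this information by gluing modules of very large highest weight along prescribed submodules. This promotes the isomorphisms supplied by \textbf{(S9)} to natural ones, which come from endomorphisms of a generalized Schur algebra. An endomorphism of least rank then yields quotients of the $T(\hat\lambda)$ that satisfy a criterion proved in Section 3.

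\section{Preliminaries}

\subsection{}
Our conventions are those of \cite{J}. We use the Krull--Schmidt theorem, the self-duality of Steinberg modules, and the following facts without further comment \cite[II.3.19, II.4.16, II.4.17, II.4.21]{J}.

A module $M$ has a good filtration if and only if $\Ext^i_G(\Delta(\nu),M)=0$ for all $\nu\in X(T)_+$ and $i>0$. In that case $\nabla(\nu)$ occurs in it $\dim\Hom_G(\Delta(\nu),M)$ times. Modules with a good filtration are closed under extensions, direct summands, tensor products and cokernels of injections. If $M$ has a good filtration, so does $\St_s\otimes M^{(s)}$ for every $s\ge 1$.

We write $M\mapsto{}^\tau M$ for the character-preserving duality of \cite[II.2.12]{J}. It respects tensor products and Frobenius twists, fixes simple and tilting modules, and interchanges good and Weyl filtrations.

A $G$-module that is semisimple over $G_r$ has the form $\bigoplus_{\lambda\in X_r(T)}L(\lambda)\otimes N_\lambda^{(r)}$ \cite[II.3.16]{J}. The submodules of $L(\lambda)\otimes N^{(r)}$ correspond to those of $N$, so $\nabla^{(p,r)}(\gamma)$ has simple socle $L(\gamma)$.

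Steinberg equivalent modules have the same character, since $\mathbb{Z}[X(T)]$ is a domain.

\subsection{}
For $\lambda,\mu\in X_r(T)$ set
$$H_\lambda(M)=\Hom_{G_r}(T(\hat\lambda),M)^{(-r)},\qquad V_{\lambda\mu}=H_\lambda(L(\mu)).$$
The module $T(\hat\lambda)$ is projective over $G_r$. Hence $H_\lambda$ is exact, and $\dim V_{\lambda\mu}$ is the multiplicity in $T(\hat\lambda)$ of the $G_r$-projective cover $Q_r(\mu)$ of $L(\mu)$. We also have $H_\lambda(M\otimes N^{(r)})\cong H_\lambda(M)\otimes N$. The next proposition collects what we need from \cite{KN} and \cite{So}.

\begin{prop}\label{known}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite[Theorem 9.2.3]{KN}} The module $\St_r\otimes M$ has a good filtration if and only if all $H_\lambda(M)$, $\lambda\in X_r(T)$, do.
\item \textup{\cite[Proposition 4.1.3]{So}} We have $V_{\lambda\lambda}\cong k$. If $V_{\lambda\mu}\ne0$ then $\mu\ge_{\mathbb{Q}}\lambda$, meaning that $\mu-\lambda$ is a nonnegative rational combination of simple roots.
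\item \textup{\cite[\S1.2 and Theorem 5.1.1]{So}} If \textup{\textbf{(S1)}} holds, then the inclusion $\St_r\otimes L(\lambda)\to\St_r\otimes T(\hat\lambda)$ splits for every $\lambda\in X_r(T)$.
\end{enumerate}
\end{prop}

By (b) there is a surjection of $G$-modules $\pi_\lambda:T(\hat\lambda)\to L(\lambda)$, unique up to a scalar. Denote its kernel by $K(\lambda)$.

\begin{lemma}\label{invariance}
Let $\lambda\in X_r(T)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M\sim N$, then $H_\lambda(M)\cong H_\lambda(N)$.
\item For every $M$ we have ${}^\tau H_\lambda(M)\cong H_\lambda({}^\tau M)$. In particular ${}^\tau V_{\lambda\mu}\cong V_{\lambda\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma\in X(T)_+$. The tilting module $\St_r\otimes T(\sigma)$ is projective over $G_r$. By \cite[Lemma E.8]{J} it is therefore the direct sum of one copy of $T((p^r-1)\rho+\sigma)$ and of modules $T((p^r-1)\rho+\sigma')$ with $\sigma'<\sigma$ dominant. By induction on $\sigma$ and cancellation, it suffices to prove both claims with $\Hom_{G_r}(\St_r\otimes T(\sigma),-)$ in place of $H_\lambda$.

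For (a), use the isomorphism
$$\Hom_{G_r}(\St_r\otimes T(\sigma),M)\cong\Hom_{G_r}(T(\sigma),\St_r\otimes M).$$
For (b), recall that any $G$-module $Z$ is the direct sum of $\St_r\otimes\Hom_{G_r}(\St_r,Z)$ and a submodule having no $G_r$-composition factor $\St_r$ \cite[II.10.4]{J}. The duality preserves this decomposition, so ${}^\tau\Hom_{G_r}(\St_r,Z)\cong\Hom_{G_r}(\St_r,{}^\tau Z)$. Now take $Z=T(\sigma)^*\otimes M$.
\end{proof}

\section{A Criterion for \textbf{(S1)}}

\subsection{}
The first lemma adapts \cite[Lemmas 4.2.1 and 4.2.2]{So} to a hypothesis involving a single functor $H_\lambda$.

\begin{lemma}\label{pair}
Let $\lambda\ne\mu$ in $X_r(T)$. If $T(\hat\mu)$ is indecomposable over $G_r$ and $H_\lambda(K(\mu))$ has a good filtration, then $V_{\lambda\mu}=0$.
\end{lemma}

\begin{proof}
Put $V=V_{\lambda\mu}$ and consider the exact sequence
\begin{equation}\label{basic}
0\to H_\lambda(K(\mu))\to H_\lambda(T(\hat\mu))\to V_{\lambda\mu}\to0.
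\end{equation}
Its middle term has a good filtration by Proposition \ref{known}(a), and hence so does $V$. By Lemma \ref{invariance}(b), $V$ is tilting, and so \eqref{basic} splits. A section gives a $G$-homomorphism
$$a:T(\hat\lambda)\to P:=T(\hat\mu)\otimes(V^*)^{(r)}$$
such that $(\pi_\mu\otimes1)a$ is the canonical surjection onto $L(\mu)\otimes(V^*)^{(r)}$. Since $T(\hat\mu)\cong Q_r(\mu)$ over $G_r$, the kernel of $\pi_\mu\otimes1$ is the $G_r$-radical of $P$. Thus $a$ is surjective.

Over $G_r$ we have $T(\hat\lambda)\cong P\oplus\ker a$, and $P$ accounts for all $\dim V$ copies of $Q_r(\mu)$. So $L(\mu)$ does not occur in the $G_r$-socle of $\ker a$. Applying $\tau$ to $a$ gives a $G$-embedding $P\to T(\hat\lambda)$. Its image meets $\ker a$ trivially, because the $G_r$-socle of $P$ consists of copies of $L(\mu)$. Hence $P$ is a $G$-summand of the indecomposable module $T(\hat\lambda)$. It is a proper summand, as it has no $G_r$-summand $Q_r(\lambda)$. Therefore $P=0$.
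\end{proof}

\subsection{}
For a $G$-module $Z$, let $g(Z)$ be the least $d\ge0$ such that $\Ext_G^i(\Delta(\nu),Z)=0$ for all $i>d$ and all $\nu\in X(T)_+$. This is the good filtration dimension of Friedlander and Parshall \cite{FP}. It is finite, by induction on highest weights using $L(\gamma)\subseteq\nabla(\gamma)$. Tensor products of Weyl modules have Weyl filtrations, so $g(Z\otimes\nabla(\nu))\le g(Z)$.

\begin{prop}\label{criterion}
Suppose that for each $\mu\in X_r(T)$ there is a proper submodule $R(\mu)\subset T(\hat\mu)$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\St_r\otimes R(\mu)$ has a good filtration;
\item $T(\hat\mu)/R(\mu)$ has a filtration in which each section is Steinberg equivalent to some $\nabla^{(p,r)}(\gamma)$.
\end{enumerate}
Then \textup{\textbf{(S1)}} holds.
\end{prop}

\begin{proof}
We use downward induction on $(X_r(T),\le_{\mathbb{Q}})$. Fix $\lambda$, assume that $T(\hat\mu)$ is indecomposable over $G_r$ for all $\mu>_{\mathbb{Q}}\lambda$, and set
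$$d=\max\{g(V_{\lambda\kappa}):\kappa\in X_r(T)\}.$$
If $\Sigma\sim L(\kappa)\otimes\nabla(\nu)^{(r)}$ with $\kappa\in X_r(T)$, then $H_\lambda(\Sigma)\cong V_{\lambda\kappa}\otimes\nabla(\nu)$ by Lemma \ref{invariance}(a). Hence $g(H_\lambda(\Sigma))\le d$.

Let $\mu>_{\mathbb{Q}}\lambda$, and let $\Sigma\sim L(\kappa)\otimes\nabla(\nu)^{(r)}$ be the top section of the filtration in (b). Then
$$0\ne\Hom_G(T(\hat\mu),\Sigma)\cong H_\mu(\Sigma)^G\cong(V_{\mu\kappa}\otimes\nabla(\nu))^G.$$
By the inductive hypothesis $V_{\mu\kappa}=0$ for $\kappa\ne\mu$. Hence $\kappa=\mu$ and $\nu=0$, and comparing characters gives $\Sigma\cong L(\mu)$.

It follows that $K(\mu)$ is filtered by $R(\mu)$ and the remaining sections. As $H_\lambda(R(\mu))$ has a good filtration, we obtain $g(H_\lambda(K(\mu)))\le d$. The middle term of \eqref{basic} has a good filtration, so the long exact sequence gives
$$g(V_{\lambda\mu})\le\max\{0,d-1\}\qquad\text{for all }\mu>_{\mathbb{Q}}\lambda.$$
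For the other $\kappa\in X_r(T)$, the module $V_{\lambda\kappa}$ is $0$ or $k$. Therefore $d=0$.

Thus $H_\lambda(K(\mu))$ has a good filtration for every $\mu>_{\mathbb{Q}}\lambda$, and $V_{\lambda\mu}=0$ by Lemma \ref{pair}. By Proposition \ref{known}(b), $T(\hat\lambda)\cong Q_r(\lambda)$ over $G_r$.
\end{proof}

\begin{remark}
Taking $R(\mu)$ to be the kernel of $T(\hat\mu)\to\nabla(\hat\mu)$ recovers \cite[Theorem 5.2.1]{So}, with no use of \textbf{(S4)}. Under \textbf{(S9)} a different choice is required, because a module equivalent to $\nabla(\hat\mu)$ need not have the same lattice of submodules.
\end{remark}

\section{Transporting Submodules}

The aim of this section is to show that \textbf{(S9)} implies a functorial version of itself, Proposition \ref{functorial}.

\subsection{}
For $\sigma\in X(T)$ put $|\sigma|=\sum_{\alpha>0}\langle\sigma,\alpha^\vee\rangle$, and let $c=|(p^r-1)\rho|$. For $n\ge0$, let $\cM_n$ be the category of $G$-modules all of whose weights satisfy $|\sigma|\le n$. It is closed under submodules, quotients, extensions and duals, and $\cM_m\otimes\cM_n\subseteq\cM_{m+n}$. Note that $\St_r\in\cM_c$ and $T(\hat\lambda)\in\cM_{2c}$.

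Let $O_n(M)$ be the largest submodule of $M$ lying in $\cM_n$, and let $O^n(M)$ be the smallest submodule with quotient in $\cM_n$. Then $M/O_n(M)$ has no nonzero submodule in $\cM_n$, and $O^n(M)$ has no nonzero quotient in $\cM_n$.

\begin{lemma}\label{sandwich}
If $\theta:\St_r\otimes F\to\St_r\otimes M$ is an isomorphism and $n\ge0$, then
\begin{align*}
\St_r\otimes O_n(M)&\subseteq\theta(\St_r\otimes O_{n+2c}(F))\subseteq\St_r\otimes O_{n+4c}(M),\\
\St_r\otimes O^n(M)&\supseteq\theta(\St_r\otimes O^{n+2c}(F))\supseteq\St_r\otimes O^{n+4c}(M).
\end{align*}
\end{lemma}

\begin{proof}
For any module $N$ and any $m\ge0$ we have
$$\St_r\otimes O_m(N)\subseteq O_{m+c}(\St_r\otimes N)\subseteq\St_r\otimes O_{m+2c}(N).$$
The first inclusion is clear. The second holds because, for $Z\in\cM_{m+c}$,
$$\Hom_G(Z,\St_r\otimes(N/O_{m+2c}(N)))\cong\Hom_G(\St_r\otimes Z,N/O_{m+2c}(N))=0.$$
Apply this to $M$ and $F$, with $m=n$ and $m=n+2c$. Since $\theta$ maps $O_j(\St_r\otimes F)$ onto $O_j(\St_r\otimes M)$ for every $j$, the first line follows. The second line is proved dually.
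\end{proof}

\subsection{}
We next construct the modules that will be used for gluing.

\begin{lemma}\label{auxiliary}
Let $m\ge0$. There are an exact sequence of $G$-modules $0\to k\to N\to Y\to0$ and a surjection $Y\to k$ such that, for every $Z\in\cM_m$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z\otimes Y$ has a good filtration;
\item $\Hom_G(Z,Y)=0$;
\item every $G$-homomorphism $N\to Z$ vanishes on the submodule $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\End_k(\St_1)$ and $C=D/k\cdot\mathrm{id}$. The module $C$ has a good filtration. We have $C^G=0$, since $D^G=k\cdot\mathrm{id}$ and $H^1(G,k)=0$. The space $\Hom_G(D,k)$ is spanned by the trace, which kills the identity because $p$ divides $\dim\St_1$. Hence $C$ maps onto $k$, and $D\to C$ does not split.

Choose $s\ge1$ with $p^s>m$, and put $E=\End_k(\St_s)\cong\St_s\otimes\St_s$. Define
$$Y=E\otimes C^{(s)},$$
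and let $N$ be the pullback of $D^{(s)}\to C^{(s)}$ along $\tr\otimes1:Y\to C^{(s)}$. Then $N$ is an extension of $Y$ by $k$, and $Y$ maps onto $k$.

Let $Z\in\cM_m$. We claim that $G$ acts trivially on
$$\Hom_{G_s}(E,Z)\cong\Hom_{G_s}(\St_s,\St_s\otimes Z).$$
The tensor product of this module with $\St_s$ embeds in $\St_s\otimes Z$. So each of its dominant weights has the form $p^s\nu$ with $p^s|\nu|\le m$, which forces $\nu=0$. This proves the claim. Replacing $Z$ by $Z^*$ shows that $\Hom_{G_s}(Z,E)$ is trivial as well.

(a) Every weight $\zeta$ of $Z$ satisfies $\langle\zeta,\alpha^\vee\rangle\ge-m$ for all roots $\alpha$, so $(p^s-1)\rho+\zeta$ is dominant. By the tensor identity and Kempf's vanishing theorem, $Z\otimes\St_s$ has a good filtration. Hence so does
$$Z\otimes Y\cong(Z\otimes\St_s)\otimes(\St_s\otimes C^{(s)}).$$

(b) We have $\Hom_G(Z,Y)\cong(\Hom_{G_s}(Z,E)\otimes C^{(s)})^G$, which is zero because $C^G=0$.

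(c) Let $\xi\in\Ext^1_G(Y,k)$ be the class of $N$. If $\xi$ were zero, then $\tr\otimes1$ would lift to a map $Y\to D^{(s)}$. This lift would factor through the $G_s$-coinvariants of $Y$, which $\tr\otimes1$ identifies with $C^{(s)}$. That would split $D\to C$. Therefore $\xi\ne0$.

As $Y$ is projective over $G_s$, the Lyndon--Hochschild--Serre spectral sequence gives isomorphisms
$$\Ext^1_G(Y,Z)\cong H^1(G/G_s,\Hom_{G_s}(Y,Z))\cong H^1(G,C^*)\otimes\Hom_{G_s}(E,Z),$$
natural in $Z\in\cM_m$. So any embedding $k\to Z$ sends $\xi$ to a nonzero class, and cannot extend to $N$.
\end{proof}

Say that a module is \emph{$n$-large} if it has a good $(p,r)$-filtration whose sections $\nabla^{(p,r)}(\gamma)$ all have $|\gamma|>n$. By the description of the socles of these sections, such a module has no nonzero submodule in $\cM_n$.

\begin{cor}\label{twisted}
Let $U\in\cM_n$, and take $N$ and $Y$ from Lemma \ref{auxiliary} with $m=2n+4c$. Then:
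\begin{enumerate}[label=\textup{(\alph*)}]
\item $\St_r\otimes U\otimes Y^{(r)}$ has a good filtration;
\item $U\otimes Y^{(r)}$ is $(n+4c)$-large;
\item every $G$-homomorphism from $U\otimes N^{(r)}$ to a module in $\cM_{n+4c}$ vanishes on $U=U\otimes k$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Each $H_\lambda(U)$ lies in $\cM_{n+2c}$, so $H_\lambda(U)\otimes Y$ has a good filtration. Apply Proposition \ref{known}(a).

(b) We may assume that $U=L(\kappa)\otimes L(\nu)^{(r)}$ with $\kappa\in X_r(T)$. The module $L(\nu)\otimes Y$ has a good filtration, in which $\nabla(\sigma)$ occurs $\dim\Hom_G(\Delta(\sigma)\otimes L(\nu)^*,Y)$ times. This number is zero if $|\sigma|\le n+4c$.

(c) A homomorphism to $Z\in\cM_{n+4c}$ corresponds to a homomorphism $N\to\Hom_{G_r}(U,Z)^{(-r)}$, and the target lies in $\cM_m$.
\end{proof}

\subsection{}
Let $\theta:\St_r\otimes F\to\St_r\otimes M$ be an isomorphism. A submodule $U\subseteq M$ \emph{descends along} $\theta$ if
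$$\theta^{-1}(\St_r\otimes U)=\St_r\otimes U^\theta$$
for some submodule $U^\theta\subseteq F$. This submodule is unique, and $U^\theta\sim U$. The assignment $U\mapsto U^\theta$ respects inclusions, sums and intersections.

We call $U$ \emph{visible in} $M$ if it descends along every such $\theta$, for every $F$. If $U$ is visible in $M$ and $M$ is visible in $M'$, then $U$ is visible in $M'$.

\begin{lemma}\label{marking}
Let $U\subseteq M$ with $M\in\cM_n$. There is a module $M'\supseteq M$ in which both $M$ and $U$ are visible, such that $M'/M$ is $n$-large and $\St_r\otimes(M'/M)$ has a good filtration.
\end{lemma}

\begin{proof}
With $N$ and $Y$ as in Corollary \ref{twisted}, let $M'$ be the pushout of the inclusions of $U$ into $M$ and into $U\otimes N^{(r)}$. Then $M'/M\cong U\otimes Y^{(r)}$ has the stated properties. It is even $(n+4c)$-large, so
$$O_n(M')=O_{n+4c}(M')=M.$$
The quotient $M'/(U\otimes N^{(r)})\cong M/U$ lies in $\cM_n$, so $M\cap O^n(M')\subseteq U$. On the other hand $U\subseteq O^{n+4c}(M')$ by Corollary \ref{twisted}(c). Thus
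$$M\cap O^n(M')=M\cap O^{n+4c}(M')=U.$$
Given an isomorphism $\theta:\St_r\otimes F\to\St_r\otimes M'$, Lemma \ref{sandwich} now shows that $M$ and $U$ descend, with $M^\theta=O_{n+2c}(F)$ and $U^\theta=O_{n+2c}(F)\cap O^{n+2c}(F)$.
\end{proof}

\begin{prop}\label{transport}
Assume \textup{\textbf{(S9)}}. Let $U,M_1,\dots,M_t$ be submodules of an arbitrary $G$-module $M$, and suppose that $\St_r\otimes U$ has a good filtration. Then there is an isomorphism $\theta:\St_r\otimes F\to\St_r\otimes M$ along which all these submodules descend, and for which $U^\theta$ has a good $(p,r)$-filtration.
\end{prop}

\begin{proof}
Choose $n$ with $M\in\cM_n$, and take $Y$ as in Corollary \ref{twisted}. Put
$$M'=U\oplus(M\otimes Y^{(r)}).$$
The inclusion of $U$ and the surjection $Y\to k$ define a surjection $f:M'\to M$. By the corollary, $\St_r\otimes M'$ has a good filtration and $M'/U$ is $n$-large.

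Apply Lemma \ref{marking} repeatedly, increasing the bound as necessary at each step. We obtain a module $M''\supseteq M'$ in which
$$M',\quad U,\quad\ker f,\quad f^{-1}(M_1),\ \dots,\ f^{-1}(M_t)$$
are all visible. Moreover $\St_r\otimes M''$ has a good filtration and $M''/U$ is $n$-large.

By \textbf{(S9)} there is an isomorphism $\omega:\St_r\otimes F''\to\St_r\otimes M''$, where $F''$ has a good $(p,r)$-filtration. Set $F=(M')^\omega/(\ker f)^\omega$. Then $\omega$ induces an isomorphism $\theta:\St_r\otimes F\to\St_r\otimes M$ along which $U$ and the $M_i$ descend. Since $U\cap\ker f=0$, we have $U^\theta\cong U^\omega$. It remains to find a good $(p,r)$-filtration on $U^\omega$.

By unitriangularity, the characters $\ch\nabla^{(p,r)}(\gamma)$ are linearly independent, and those with $|\gamma|\le n$ span the characters of modules in $\cM_n$. Fix a good $(p,r)$-filtration of $F''$. We have
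$$\ch F''=\ch U+\ch(M''/U),$$
and $M''/U$ is $n$-large. So the sections of $F''$ with $|\gamma|\le n$ have total dimension $\dim U=\dim U^\omega$.

Now intersect the filtration with $U^\omega$. Each resulting section embeds in the corresponding section $\nabla^{(p,r)}(\gamma)$ of $F''$. It is zero when $|\gamma|>n$, because $U^\omega\in\cM_n$. By the dimension count it must be all of $\nabla^{(p,r)}(\gamma)$ when $|\gamma|\le n$.
\end{proof}

\subsection{}
Fix $n$. The category $\cM_n$ can be identified, without changing underlying vector spaces, with the category of modules for a finite dimensional algebra $S$, the generalized Schur algebra of Donkin (see \cite{D1} or \cite[II.A]{J}). For a unital $k$-algebra endomorphism $\varphi$ of $S$ and a module $M\in\cM_n$, let $\varphi^*M\in\cM_n$ be the space $M$ with $x\in S$ acting as $\varphi(x)$.

Let $\cE_n$ be the set of those $\varphi$ for which there is an isomorphism of $G$-modules
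$$\St_r\otimes\varphi^*M\cong\St_r\otimes M$$
that is natural in $M\in\cM_n$. This set contains the identity. It is closed under composition, because $(\psi\varphi)^*M=\varphi^*(\psi^*M)$.

The next proof uses the classical device of recording linear maps by their graphs, as in \cite{B}.

\begin{prop}\label{functorial}
Assume \textup{\textbf{(S9)}}. If $U\in\cM_n$ and $\St_r\otimes U$ has a good filtration, then $\varphi^*U$ has a good $(p,r)$-filtration for some $\varphi\in\cE_n$.
\end{prop}

\begin{proof}
For $b\in S$ and $u\in U$ define $G$-homomorphisms
$$f_b:S\to S,\quad x\mapsto xb,\qquad\qquad a_u:S\to U,\quad x\mapsto xu.$$
Apply Proposition \ref{transport} to $M=S\oplus S\oplus U$ with the following submodules:
\begin{itemize}
\item the three summands;
\item the graphs of the $f_b$, viewed as maps from the first summand to the second, for $b$ in a basis of $S$ containing $1$;
\item the graphs of the $a_u$, viewed as maps from the first summand to the third, for $u$ in a basis of $U$.
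\end{itemize}
We get $F=F_1\oplus F_2\oplus U^\theta$ and $\theta=\theta_1\oplus\theta_2\oplus\theta_3$, where $U^\theta$ has a good $(p,r)$-filtration.

A graph descends to a graph, since whether a projection is an isomorphism can be checked after tensoring with $\St_r$. We use the graph of $f_1$ to identify $(F_2,\theta_2)$ with $(F_1,\theta_1)$. By linearity, for all $b\in S$ and $u\in U$ there are unique $G$-homomorphisms $f'_b:F_1\to F_1$ and $a'_u:F_1\to U^\theta$ such that
$$\theta_1(1\otimes f'_b)=(1\otimes f_b)\theta_1,\qquad\theta_3(1\otimes a'_u)=(1\otimes a_u)\theta_1.$$
By uniqueness, the $f'_b$ make $F_1$ a right $S$-module, and $a'_{bu}=a'_uf'_b$.

The module $F_1$ has the same character as $S$, so it lies in $\cM_n$ and is an $S$-bimodule. Since $\theta_1$ is right $S$-linear, the direct sums of $\dim\St_r$ copies of $F_1$ and of $S$ are isomorphic as right modules. Hence $F_1$ is free of rank one on the right. After choosing a generator, the left action is given by an algebra endomorphism $\varphi$ of $S$, and $F_1\otimes_S-\cong\varphi^*$. Applying $-\otimes_SZ$ to $\theta_1$, for $Z\in\cM_n$, shows that $\varphi\in\cE_n$.

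Finally, $x\otimes u\mapsto a'_u(x)$ defines a $G$-homomorphism $F_1\otimes_SU\to U^\theta$. After tensoring with $\St_r$, it is identified by $\theta_1$ and $\theta_3$ with the isomorphism $\St_r\otimes S\otimes_SU\to\St_r\otimes U$. Therefore $\varphi^*U\cong U^\theta$.
\end{proof}

\section{Main Results}

\subsection{}
We first prove the decomposition in Theorem \ref{main}(b).

\begin{theorem}\label{splitting}
Assume \textup{\textbf{(S1)}}. There is a natural isomorphism of $G$-modules
$$\Theta_M:\bigoplus_{\lambda\in X_r(T)}\St_r\otimes L(\lambda)\otimes H_\lambda(M)^{(r)}\longrightarrow\St_r\otimes M.$$
If $M\sim\bigoplus_{\lambda\in X_r(T)}L(\lambda)\otimes N_\lambda^{(r)}$, then $N_\lambda\cong H_\lambda(M)$ for all $\lambda$.
\end{theorem}

\begin{proof}
Applying $\tau$ to Proposition \ref{known}(c), we find a section
$$s_\lambda:\St_r\otimes L(\lambda)\to\St_r\otimes T(\hat\lambda)$$
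of $1\otimes\pi_\lambda$. On the summand indexed by $\lambda$, define $\Theta_M$ to be $s_\lambda\otimes1$ followed by the evaluation map
$$\St_r\otimes T(\hat\lambda)\otimes\Hom_{G_r}(T(\hat\lambda),M)\to\St_r\otimes M.$$
This is a natural transformation between exact functors. By the five lemma and induction on length, it suffices to show that $\Theta_M$ is an isomorphism for $M$ simple.

Let $M=L(\mu)\otimes L(\nu)^{(r)}$ with $\mu\in X_r(T)$. By \textbf{(S1)}, $H_\lambda(M)=0$ for $\lambda\ne\mu$, while
$$\Hom_{G_r}(T(\hat\mu),M)=k\pi_\mu\otimes L(\nu)^{(r)}.$$
With this identification $\Theta_M$ is $((1\otimes\pi_\mu)s_\mu)\otimes1$, which is the identity.

For the last claim apply Lemma \ref{invariance}(a), noting that $V_{\lambda\lambda}\cong k$ and $V_{\lambda\mu}=0$ for $\mu\ne\lambda$.
\end{proof}

\subsection{}
We now combine Sections 3 and 4.

\begin{theorem}\label{converse}
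Statement \textup{\textbf{(S9)}} implies \textup{\textbf{(S1)}}.
\end{theorem}

\begin{proof}
Let $n=2c$, and let $S$ be the corresponding generalized Schur algebra. Choose $\psi\in\cE_n$ with $\dim\psi(S)$ as small as possible, and let $I=\ker\psi$. For any $\varphi\in\cE_n$ we have $\psi\varphi\in\cE_n$, so $\psi\varphi(S)=\psi(S)$ by minimality. Equivalently,
\begin{equation}\label{onto}
\varphi(S)+I=S\qquad\text{for all }\varphi\in\cE_n.
\end{equation}
We will show that the submodules $R(\mu)=I\cdot T(\hat\mu)$, $\mu\in X_r(T)$, satisfy the hypotheses of Proposition \ref{criterion}.

First, $\psi^*L(\mu)\cong L(\mu)$ by comparison of characters. Hence $I$ annihilates $L(\mu)$, and $R(\mu)\subseteq K(\mu)$ is a proper submodule.

Next let $X=T((p^r-1)\rho+w_0\mu)$ and $P=\St_r\otimes X$. This tilting module lies in $\cM_n$ and has $T(\hat\mu)$ as a summand. For $M\in\cM_n$ there are natural isomorphisms
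\begin{align*}
\Hom_G(P,M)&\cong\Hom_G(X,\St_r\otimes M)\\
&\cong\Hom_G(X,\St_r\otimes\psi^*M)\cong\Hom_G(P,\psi^*M).
\end{align*}
Let $\eta:P\to\psi^*P$ correspond to the identity of $P$. By naturality the composite isomorphism is $f\mapsto f\eta$. Taking for $f$ the quotient map $P\to P/S\eta(P)$, we see that $S\eta(P)=P$.

We have $\eta(xv)=\psi(x)\eta(v)$ for $x\in S$ and $v\in P$. So $\eta(P)$ is stable under $\psi(S)$, and $\eta(IP)=0$. By \eqref{onto} with $\varphi=\psi$, it follows that $P=\eta(P)+IP$. This sum is direct, because $\dim\eta(P)\le\dim P/IP$. Consequently
$$\psi^*P\cong\psi^*(IP)\oplus\psi^*(P/IP),\qquad\text{and hence}\qquad P\sim IP\oplus P/IP.$$
As $\St_r\otimes P$ has a good filtration, so do $\St_r\otimes IP$ and $\St_r\otimes(P/IP)$. Put $U=T(\hat\mu)/R(\mu)$. The modules $R(\mu)$ and $U$ are summands of $IP$ and $P/IP$ respectively. Thus $\St_r\otimes R(\mu)$ and $\St_r\otimes U$ have good filtrations. This gives hypothesis (a).

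By Proposition \ref{functorial}, there is $\varphi\in\cE_n$ such that $\varphi^*U$ has a good $(p,r)$-filtration
$$0=U_0\subset U_1\subset\dots\subset U_t=\varphi^*U.$$
The subspaces $U_i$ of $U$ are stable under $\varphi(S)$. Since $IU=0$, they are stable under $S$ by \eqref{onto}. They therefore form a filtration of the $G$-module $U$ itself. Its sections satisfy
$$U_i/U_{i-1}\sim\varphi^*(U_i/U_{i-1})\cong\nabla^{(p,r)}(\gamma_i)$$
for suitable $\gamma_i\in X(T)_+$. This gives hypothesis (b), and \textbf{(S1)} follows.
\end{proof}

\subsection{}
The statements of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{splitting}, statement \textbf{(S1)} implies \textbf{(S8)} and part (b). By Theorem \ref{converse}, \textbf{(S9)} implies \textbf{(S1)}. It remains to deduce \textbf{(S9)} from \textbf{(S8)}.

Suppose that $\St_r\otimes M$ has a good filtration, and that $M\sim N=\bigoplus_\lambda L(\lambda)\otimes N_\lambda^{(r)}$. By Proposition \ref{known}(a), each $H_\lambda(N)$ has a good filtration. So does its summand $V_{\lambda\lambda}\otimes N_\lambda\cong N_\lambda$. Hence $N$ has a good $(p,r)$-filtration.
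\end{proof}

\begin{proof}[Proof of Corollaries \ref{equivalence} and \ref{range}]
The assertion in Corollary \ref{equivalence} is the conjunction of \textbf{(S9)} and \textbf{(S3)}. It implies \textbf{(S1)} by Theorem \ref{main}. Conversely, \textbf{(S1)} implies \textbf{(S9)} by the same theorem, and it implies \textbf{(S3)} by \cite[Theorem 9.4.1]{KN}.

For $p\ge2h-4$, statement \textbf{(S1)} holds by \cite[Theorem 1.2.1]{BNPS4}. Since $\St_r\otimes\nabla(\gamma)$ always has a good filtration, Corollary \ref{range} follows.
\end{proof}

\begin{remark}
The conclusion of Corollary \ref{range} also holds for all $p$ in types $A_n$ ($n\le3$) and $B_2$, for odd $p$ in type $G_2$ \cite{BNPS2}, and for $p=2$ in type $A_4$ \cite{BNPS5}. On the other hand, each counterexample to \textbf{(S1)} in \cite{BNPS1,BNPS3} shows that \textbf{(S2)} fails for that group and prime even up to Steinberg equivalence.
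\end{remark}

\begin{thebibliography}{BNPS5}

\bibitem[A1]{A1} H. H. Andersen, \emph{$p$-filtrations and the Steinberg module}, J. Algebra \textbf{244} (2001), 664--683.

\bibitem[A2]{A2} H. H. Andersen, \emph{$p$-filtrations of dual Weyl modules}, Adv. Math. \textbf{352} (2019), 231--245.

\bibitem[BNPS1]{BNPS1} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, \emph{Counterexamples to the tilting and $(p,r)$-filtration conjectures}, J. Reine Angew. Math. \textbf{767} (2020), 193--202.

\bibitem[BNPS2]{BNPS2} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, \emph{On Donkin's tilting module conjecture I: lowering the prime}, Represent. Theory \textbf{26} (2022), 455--497.

\bibitem[BNPS3]{BNPS3} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, \emph{On Donkin's tilting module conjecture II: counterexamples}, Compos. Math. \textbf{160} (2024), 1167--1193.

\bibitem[BNPS4]{BNPS4} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, \emph{On Donkin's tilting module conjecture III: new generic lower bounds}, J. Algebra (2024); arXiv:2209.04675.

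\bibitem[BNPS5]{BNPS5} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, \emph{On Donkin's tilting module conjecture IV: new frontiers}, arXiv:2609.13483.

\bibitem[B]{B} S. Brenner, \emph{Endomorphism algebras of vector spaces with distinguished sets of subspaces}, J. Algebra \textbf{6} (1967), 100--114.

\bibitem[D1]{D1} S. Donkin, \emph{On Schur algebras and related algebras, I}, J. Algebra \textbf{104} (1986), 310--328.

\bibitem[D2]{D2} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. \textbf{212} (1993), 39--60.

\bibitem[FP]{FP} E. M. Friedlander and B. J. Parshall, \emph{Cohomology of Lie algebras and algebraic groups}, Amer. J. Math. \textbf{108} (1986), 235--253.

\bibitem[J]{J} J. C. Jantzen, \emph{Representations of Algebraic Groups}, 2nd ed., Math. Surveys Monogr. \textbf{107}, Amer. Math. Soc., 2003.

\bibitem[KN]{KN} T. Kildetoft and D. K. Nakano, \emph{On good $(p,r)$-filtrations for rational $G$-modules}, J. Algebra \textbf{423} (2015), 702--725.

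\bibitem[PS]{PS} B. J. Parshall and L. L. Scott, \emph{On $p$-filtrations of Weyl modules}, J. Lond. Math. Soc. (2) \textbf{91} (2015), 127--158.

\bibitem[So]{So} P. Sobaje, \emph{On $(p,r)$-filtrations and tilting modules}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1951--1961; arXiv:1610.09323.

\end{thebibliography}

\end{document}
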